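# Krylov–Safonov estimates and classical solvability for the nonlinear Poincaré problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uniformly elliptic equations with the boundary condition $\partial_\ell u=\varphi$, where $\ell$ is a neutral, non-trapping field. It may be tangent to the boundary on a set of positive measure and to infinite order. We prove a global Hölder estimate for measurable coefficients, and global $C^{1,\alpha}$ estimates for quasilinear and fully nonlinear equations with natural growth. We deduce classical solvability for quasilinear and concave equations, and $C^{1,\alpha}$ solvability for Isaacs equations. The non-trapping condition is necessary for these existence results.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain with inner unit normal $\nu$. Let $\ell=\tau+\gamma\nu$ be a smooth field on $\partial\Omega$, with $\tau$ tangential. We consider

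$$F(x,u,Du,D^2u)=0\ \text{ in }\Omega,\qquad \partial_\ell u=\varphi\ \text{ on }\partial\Omega. \tag{1}$$

When the tangency set $E=\{\gamma=0\}$ is nonempty, this is the *Poincaré problem*. For $n\ge3$ it is not an elliptic boundary value problem. Throughout we make the geometric assumption of Palagachev [P]:

> $\gamma\ge0$ (the field is *neutral*), and no forward orbit of $\tau$ is contained in $E$ (it is *non-trapping*).

### Known results

For $\gamma>0$ the nonlinear theory is due to Lieberman and Trudinger [LT]; see also [Sa, LZ]. It rests on a boundary Krylov–Safonov estimate whose constants depend on $\min\gamma$.

For $E\neq\emptyset$, the best results I know are the following.

* **Linear equations.** The smooth theory goes back to Hörmander [H] and Egorov–Kondrat'ev [EK]. Winzell [W] treated $C^{1,\alpha}$ coefficients. Guan and Sawyer [GS] proved sharp estimates, including a gain of two derivatives from the right-hand side in Hölder classes, and allowed Hölder coefficients. Palagachev [P] proved $W^{2,p}$ estimates for VMO coefficients that are Lipschitz near $E$, when the right-hand side has an $L^p$ derivative along $\ell$ near $E$.
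* **Linear principal part.** Popivanov–Kutev [PK1] and Palagachev–Popivanov [PP] solved $a^{ij}(x)D_{ij}u+b(x,u,Du)=0$ classically. Quadratic growth of $b$ is allowed in [PP].
* **Fully nonlinear equations.** Popivanov and Kutev [PK2] proved a comparison principle and the existence of continuous viscosity solutions.

To my knowledge, no Hölder estimate independent of the regularity of the coefficients was known. Nor was there a general $C^1$ estimate up to $E$ for equations with nonlinear principal part. We prove both.

### New results

Let $\mathcal M^\pm$ be the Pucci operators with ellipticity constants $\lambda$ and $1/\lambda$. Differential inequalities are meant in the viscosity sense, and boundary conditions hold pointwise.

**Theorem 1 (Hölder estimate).** For each $K$ there is $\alpha_0=\alpha_0(n,\lambda,K)>0$ with the following property. Let $u\in C^1(\bar\Omega)$ satisfy $|u|\le K$ and

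$$\mathcal M^+(D^2u)\ge-K(1+|Du|^2),\qquad \mathcal M^-(D^2u)\le K(1+|Du|^2).$$

Then, for $0<\alpha\le\alpha_0$,

$$\|u\|_{C^\alpha(\bar\Omega)}\le C\big(1+\|\partial_\ell u\|_{C^\alpha(\partial\Omega)}\big),\qquad C=C(\lambda,K,\alpha,\Omega,\ell).$$

By scaling, for *measurable* uniformly elliptic $a^{ij}$ and $u\in W^{2,n}_{\rm loc}(\Omega)\cap C^1(\bar\Omega)$ this gives

$$\|u\|_{C^\alpha(\bar\Omega)}\le C\big(\|u\|_\infty+\|a^{ij}D_{ij}u\|_\infty+\|\partial_\ell u\|_{C^\alpha(\partial\Omega)}\big),\qquad \alpha=\alpha(n,\lambda).$$

For continuous $F(x,z,p,X)$ we use the conditions below. Conditions (F2)–(F4) are imposed for $z,z'$ in bounded intervals. The constant $K$ and the modulus of continuity $\omega$ may depend on the interval.

* **(F1)** $\mathcal M^-(X-Y)\le F(x,z,p,X)-F(x,z,p,Y)\le\mathcal M^+(X-Y)$.
* **(F2)** $|F(x,z,p,0)|\le K(1+|p|^2)$.
* **(F3)** $F\in C^1$ and $(1+|p|)|F_p|+|F_z|+|F_x|\le K(1+|p|^2+|X|)$.
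* **(F4)** $|F(x,z,p,X)-F(x',z',0,X)|\le\omega(|x-x'|+|z-z'|)\,|X|+K(1+|p|^2)$.
* **(F5)** $\operatorname{sgn}(z)F(x,z,p,0)\to-\infty$ as $|z|\to\infty$, uniformly for $x\in\bar\Omega$ and bounded $p$.

Conditions (F1)–(F3) are the natural structure conditions of the strictly oblique theory. They allow principal coefficients $a^{ij}(x,u,Du)$. Condition (F4) covers Bellman and Isaacs operators with equicontinuous coefficients. Condition (F5) serves only to bound $\sup|u|$.

**Theorem 2 ($C^{1,\alpha}$ estimate).** Assume (F1), (F2) and $\varphi\in C^{1,\theta}(\partial\Omega)$, $0<\theta<1$. Let $u$ solve (1), and suppose that either

* (F3) holds and $u\in C^3(\Omega)\cap C^2(\bar\Omega)$, or
* (F4) holds and $u\in C^{1,\theta}(\bar\Omega)$.

Then $\|u\|_{C^{1,\alpha}(\bar\Omega)}\le C$. Here $\alpha\in(0,\theta]$ and $C$ depend only on $\Omega$, $\ell$, $\theta$, the structure constants, and bounds for $\|\varphi\|_{C^{1,\theta}}$ and $\sup|u|$.

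**Theorem 3 (solvability).** Assume (F1), (F2), (F5) and $\varphi\in C^{1,\theta}(\partial\Omega)$.

**(a)** If $F$ is smooth, satisfies (F3), and is concave or convex in $X$, then (1) has a solution in $C^\infty(\Omega)\cap C^{1,\alpha}(\bar\Omega)$ for some $\alpha>0$. It is unique in this class if $\sup F_z<0$.

**(b)** If in addition $F=a^{ij}(x,z,p)X_{ij}+b(x,z,p)$ and $\varphi$ is smooth, the solution is in $C^\infty(\bar\Omega)$.

**(c)** If $F$ satisfies (F4), then (1) has a viscosity solution in $C^{1,\alpha}(\bar\Omega)$ for some $\alpha>0$. No smoothness or convexity of $F$ is needed.

**Theorem 4 (linear equations).** Let $a^{ij}$ be uniformly elliptic, and assume one of the following:

1. $k=1$, $a^{ij}\in VMO$, $f\in\mathcal F:=L^s(\Omega)$ with $n<s<\infty$, and $\alpha=1-n/s$;
2. $k\ge2$, $0<\alpha<1$, and $a^{ij},f\in\mathcal F:=C^{k-2,\alpha}(\bar\Omega)$.

For $\varphi\in C^{k,\alpha}(\partial\Omega)$, the problem $a^{ij}D_{ij}u-u=f$, $\partial_\ell u=\varphi$ has a unique solution in $W^{2,n}_{\rm loc}(\Omega)\cap C^1(\bar\Omega)$, and

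$$\|u\|_{C^{k,\alpha}(\bar\Omega)}\le C\big(\|f\|_{\mathcal F}+\|\varphi\|_{C^{k,\alpha}}\big).$$

In case 1 the same bound holds for $\|u\|_{W^{2,p}(\Omega)}$ when $1\le p<s/n$.

Case 1 removes the derivative assumptions on $a^{ij}$ and $f$ made in [P], at the price of higher integrability. Case 2 is of Guan–Sawyer type and is not claimed as new. We need it for Theorem 3(b), and it follows from the same proof.

### Sharpness and scope

* **Non-trapping is necessary.** If a forward orbit stays in $E$, no $u\in C^1(\bar\Omega)$ satisfies $\partial_\ell u=1$, because $u$ would be unbounded along that orbit.
* **The sign condition cannot be dropped.** For emergent fields and $n\ge3$, the harmonic functions with $\partial_\ell u=0$ form an infinite-dimensional space [H]. This is incompatible with Theorem 1.
* **No derivative can be gained from $\varphi$** if $n\ge3$ and $E$ has interior points. Take a cutoff $\chi$ supported in a flow box inside $E$, and a coordinate $y$ with $\tau y=0$. The harmonic extension $u_t$ of $\chi\sin(ty)$ has $\|u_t\|_{C^\sigma}\ge ct^\sigma$ and $\|\partial_\ell u_t\|_{C^\sigma}\le Ct^\sigma$ for every $\sigma>0$, as $t\to\infty$.

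We do not prove $C^{2,\alpha}$ regularity up to $E$ for fully nonlinear equations, and we do not optimize the smoothness of $\Omega$ and $\ell$.

### Method

We read the boundary condition as a transport equation, $\tau u+\gamma\partial_\nu u=\varphi$. At a pair of boundary points that maximizes a Hölder quotient, the normal derivatives contribute with a favorable sign, even for measurable coefficients (Lemma 2). A weight that increases along the orbits then replaces strict obliqueness.

The argument borrows the two-point method of [IL, KNV], Simon's blow-up method [Si], and the Ladyzhenskaya–Ural'tseva device of convex functions of the tangential gradient [GT, Ch. 13]. The weight plays the role of the iteration along orbits in [P].

**Conventions.** All a priori estimates are proved uniformly for the fields $\ell+\varepsilon\nu$, $0\le\varepsilon\le1$. We suppress $\varepsilon$ until Section 5. The function $d\in C^\infty(\bar\Omega)$ is positive in $\Omega$ and equals the distance to $\partial\Omega$ near $\partial\Omega$. We write $[\,\cdot\,]_\alpha$ for the Hölder seminorm.

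## 2. The weight and the two-point lemma

**Lemma 1.** There is $\psi\in C^\infty(\bar\Omega)$ with $\psi\ge0$ in $\Omega$, and $\partial_\nu\psi\ge0$, $\partial_\ell\psi\ge1$ on $\partial\Omega$.

*Proof.* This is the usual construction of an escape function. Let $\Gamma_t$ be the flow of $\tau$. By non-trapping and compactness, there is $t_0$ such that $\int_0^{t_0}\gamma\circ\Gamma_t\,dt\ge c>0$ on $\partial\Omega$. Put $\psi=\int_0^{t_0}(t_0-t)\,\gamma\circ\Gamma_t\,dt$ on $\partial\Omega$, and extend it with $\partial_\nu\psi=t_0$. Integration by parts gives

$$\partial_\ell\psi=\tau\psi+t_0\gamma=\int_0^{t_0}\gamma\circ\Gamma_t\,dt.$$

Divide by $c$ and add a constant. ∎

Fix $K_0$. For $\kappa,\delta\ge0$, a continuous vector-valued function $W$ on a closed domain belongs to $\mathcal S(\kappa,\delta)$ if:

* $\kappa|W(\xi)-W(\eta)|\le K_0$ for all $\xi,\eta$; and
* for every constant vector $W_*$, the function $V=|W-W_*|^2$ satisfies, in the interior,

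$$\mathcal M^+(D^2V)+\kappa^2|DV|^2\ge-\delta(1+V). \tag{2}$$

These conditions pass to locally uniform limits. If $W\in\mathcal S(\kappa,0)$, then $W(\xi_0+r\,\cdot)/A\in\mathcal S(A\kappa,0)$.

Suppose that $W$ is scalar and

$$\mathcal M^+(D^2W)\ge-\kappa_1|DW|^2-\delta,\qquad \mathcal M^-(D^2W)\le\kappa_1|DW|^2+\delta. \tag{3}$$

Then (2) holds with $\kappa=\kappa_1/\sqrt{8\lambda}$. Indeed, where $V>0$, the chain rule applied to test functions gives

$$\mathcal M^+(D^2V)\ge2\lambda|DW|^2-\kappa_1|DV||DW|-2\delta\sqrt V.$$

Where $V=0$, the function $V$ has a minimum and (2) is automatic.

Let $\mathbb H=\{\xi_n>0\}$.

**Lemma 2.** There is $\beta_0=\beta_0(n,\lambda,K_0)\in(0,1/4)$ such that the following hold for $0<\alpha\le\beta\le\beta_0$.

**(i)** Let $W\in\mathcal S(\kappa,0)$ and $[W]_\alpha<\infty$. If its domain is $\mathbb R^n$, or if its domain is $\bar{\mathbb H}$ and it is constant on $\partial\mathbb H$, then $W$ is constant.

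**(ii)** Let $\Omega_j$ be dilations of $\Omega$ by factors tending to infinity, placed so that $0\in\partial\Omega_j$ with inner normal $e_n$. We also allow $\Omega_j=\mathbb H$. Let $W_j\in C^1(\bar\Omega_j)\cap\mathcal S(\kappa_j,\delta_j)$ with $\delta_j\to0$. Assume that $W_j\to W$ locally uniformly and $[W]_\alpha<\infty$.

Let $\zeta_j\in\partial\Omega_j$ with $|\zeta_j|=1$, and suppose that $\mathbf e_j=W_j(0)-W_j(\zeta_j)$ is a unit vector. Assume that on $\partial\Omega_j$

$$|W_j(\xi)-W_j(\zeta_j)|\le\rho_j(\xi)|\xi-\zeta_j|^\beta,\qquad |W_j(\xi)-W_j(0)|\le|\xi|^\beta,$$

where $\rho_j(0)=1$ and $\rho_j\to1$ in $C^2_{\rm loc}$. Put

$$\pi_j=\mathbf e_j\cdot\partial_\nu W_j(0),\qquad \pi_j'=-\mathbf e_j\cdot\partial_\nu W_j(\zeta_j).$$

Then there are real numbers $a,a'$ such that, along a subsequence,

$$\pi_j\le a,\qquad \pi_j'\le a',\qquad a+a'<0. \tag{4}$$

*Proof.* Constants depend only on $n,\lambda,K_0$. Put $\sigma=\kappa^2/\lambda$ and $\Theta(t)=(e^{\sigma t}-1)/\sigma$, with $\Theta(t)=t$ if $\kappa=0$. By (2), for each constant $s$,

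$$\mathcal M^+\big(D^2\Theta(V-s)\big)\ge-\delta\,\Theta'(V-s)(1+V). \tag{5}$$

*Step 1: comparison in $\mathbb H$.* Let $W\in\mathcal S(\kappa,0)$ on $\bar{\mathbb H}$, with $[W]_\alpha<\infty$. Let $W_*$ be a value of $W$, and let $s\ge0$, $\epsilon>0$. We claim that

$$V\le s+\epsilon(1+|\xi|)^{1/2}\ \text{ on }\partial\mathbb H\quad\Longrightarrow\quad V\le s+C\epsilon(1+|\xi|)^{1/2}\ \text{ in }\mathbb H. \tag{6}$$

For large $C_1$, the function $|\xi+e_n|^{1/2}+C_1(1+\xi_n)^{1/2}$ is a strict supersolution of $\mathcal M^+$ comparable to $(1+|\xi|)^{1/2}$. Since $\sigma V\le C$, the subsolution $\Theta(V-s)$ lies between $V-s$ and $C(V-s)_+=o(|\xi|^{1/2})$. Comparison proves (6).

Taking $s=0$ and $\epsilon\to0$ proves the half-space part of (i).

*Step 2: a subsolution attached to a pair of points.* Suppose that $|W(0)-W(\zeta)|=1$. Then $\kappa\le K_0$. With $W_*=2W(\zeta)-W(0)$, define

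$$Z=\Theta\big(|W-W_*|^2-4\big)=\Theta\big(2|W-W(\zeta)|^2-2-|W-W(0)|^2\big).$$

Then $Z(0)=0$, and (5) applies to $Z$. On any set where $|W-W(\zeta)|^2\le1+C\beta$ we have, for small $\beta$,

$$Z\le C\beta,\qquad\text{and}\qquad Z\le-c\ \text{ wherever }|W-W(0)|\ge\tfrac12. \tag{7}$$

The same construction applies with $0$ and $\zeta$ exchanged. At every point, at least one of $|W-W(0)|$ and $|W-W(\zeta)|$ is at least $1/2$.

Now let $W$ be nonconstant on $\mathbb R^n$ in (i). After rescaling a nearly extremal pair, we have $|\zeta|=|W(0)-W(\zeta)|=1$ and $[W]_\alpha\le1+\beta$. Thus (7) holds in $B_4$ for both points. Suppose that $|W-W(0)|\ge1/2$ on half of $B_1$; the other case is symmetric. The weak Harnack inequality [CC, Thm. 4.8], applied to $C\beta-Z$, gives $C\beta=C\beta-Z(0)\ge c$. This is false for small $\beta$, which proves (i).

*Step 3: an interior gap in (ii).* Pass to a subsequence with $\zeta_j\to\zeta$ and $\kappa_j\to\kappa$. On $\partial\mathbb H$,

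$$|W-W(\zeta)|^2\le|\xi-\zeta|^{2\beta}\le1+4\beta(1+|\xi|)^{1/2},$$

and similarly with $0$ in place of $\zeta$. By (6), for large $j$, both $|W_j-W_j(\zeta_j)|^2$ and $|W_j-W_j(0)|^2$ are at most $1+C\beta$ in $\Omega_j\cap B_4$. On this set the function $Z_j$ of Step 2 therefore satisfies (7) and $\mathcal M^+(D^2Z_j)\ge-o(1)$. Also $\partial_\nu Z_j(0)=4\pi_j$.

Call the point $0$ *good* if $|W_j-W_j(0)|\ge1/2$ on at least half of $B_{1/2}(e_n)$. Define the same notion for $\zeta_j$. Along a subsequence, one of the two points is always good. If $0$ is good, the weak Harnack inequality along a chain of balls gives, for small $\beta$ and large $j$,

$$Z_j\le-c\quad\text{in }B_{1/16}(e_n/8). \tag{8}$$

*Step 4: a barrier.* On $\partial\Omega_j$ we have

$$Z_j\le g_j:=\Theta\big(2\rho_j^2|\xi-\zeta_j|^{2\beta}-2\big).$$

Moreover $g_j(0)=0$, and $\|g_j\|_{C^2(\Omega_j\cap B_{1/2})}\le C\beta$ for large $j$.

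Let $d_j$ be the distance to $\partial\Omega_j$, so that $d_j\to\xi_n$ in $C^2_{\rm loc}$. For large $C_2$, the function $b_j=|\xi|^2+C_2(d_j-d_j^2/2)$ satisfies $b_j\ge|\xi|^2$ and $\mathcal M^+(D^2b_j)\le-1$ in $\Omega_j\cap B_{1/2}$. For large $C_3$, and then large $j$, the function

$$Y_j=g_j+C_3\beta b_j-Z_j$$

is nonnegative on the boundary of this set and satisfies $\mathcal M^-(D^2Y_j)\le0$ inside it. Hence $Y_j\ge0=Y_j(0)$, which gives $4\pi_j\le C\beta$.

If $0$ is good, (8) gives $Y_j\ge c/2$ in $B_{1/16}(e_n/8)$. Hopf's radial barrier in $B_{1/8}(e_n/8)\subset\Omega_j$ then gives $\partial_\nu Y_j(0)\ge c'$. In this case $4\pi_j\le C\beta-c'$.

The same argument applies at $\zeta_j$, with $\rho_j$ replaced by $1$. So (4) holds with $4(a+a')=2C\beta-c'$, which is negative for small $\beta_0$. ∎

## 3. A bound for the tangential gradient

In this section (F1)–(F3) hold, and $u\in C^3(\Omega)\cap C^2(\bar\Omega)$ solves (1). The fields $T_i=e_i-(D_id)Dd$ are tangent to $\partial\Omega$. Put

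$$v=Du\cdot Dd,\qquad q=(T_iu)_i=Du-v\,Dd,\qquad J=1+|Du|,\qquad H=|D^2u|+J^2.$$

Let $\mathcal L=a^{ij}D_{ij}+b^iD_i$, where $a=F_X$ and $b=F_p$ are evaluated along $u$. Differentiating the equation along a smooth field $T$ and using (F3), we get

$$|b|\le CH/J,\qquad |\mathcal Lu|\le CH,\qquad |\mathcal L(Tu)|\le CH(1+|Tu|). \tag{9}$$

Every unit vector $\eta\perp Dd$ equals $\sum\eta_iT_i$, so $|D^2u\,\eta|\le|Dq|+CJ$. The one remaining entry of $D^2u$ is controlled by the equation, through (F1) and (F2). Thus

$$H\le C(|Dq|+J^2). \tag{10}$$

**Lemma 3.** We have $|q|\le C$, where $C$ depends only on $\Omega$, $\ell$, the structure constants, $\|\varphi\|_{C^1}$, $\sup|u|$ and a modulus of continuity of $u$.

*Proof.* We use Bernstein's method with the degenerate quantity

$$P=1+|q|^2+d\,v^2.$$

It satisfies

$$P\le CJ^2,\qquad dJ^2\le CP,\qquad J^2\le C(P+v^2|Dd|).$$

Given $t\ge1$, choose a smooth $\bar u$ with $|u-\bar u|\le1/t$ and $\|\bar u\|_{C^2}\le C_t$. Put $\chi=\frac t2(u-\bar u)^2+\mu\psi$, and consider a maximum point of $\log P+\chi$. Constants $C$ below do not depend on $t$ or $\mu$.

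*The boundary.* Extend $\ell$ smoothly to $\bar\Omega$. On $\partial\Omega$,

$$\partial_\ell q_i=T_i\varphi+[\ell,T_i]u, \tag{11}$$

and the normal component of $[\ell,T_i]$ is $-T_i\gamma$. Since $\gamma\ge0$ is smooth, Glaeser's inequality gives $|T_i\gamma|\le C\sqrt\gamma$. Therefore

$$\partial_\ell P\ge\gamma v^2-C|q|\big(1+|q|+\sqrt\gamma\,|v|\big)\ge-CP.$$

For $\mu=\mu(t)$ large, $\partial_\ell(\log P+\chi)>0$ on $\partial\Omega$. At a boundary maximum this derivative would be nonpositive. So the maximum is interior.

*The interior.* By (9), and since $|Dv|\le CH$,

$$\mathcal L|q|^2\ge2\lambda|Dq|^2-CHP,$$

$$\mathcal L(dv^2)\ge v^2\mathcal Ld+4v\,a^{ij}D_id\,D_jv+2dv\,\mathcal Lv\ge-CH(J+P).$$

Using (10) and Young's inequality, we obtain

$$\mathcal LP\ge\lambda|Dq|^2-CPJ^2-CJ^3.$$

Suppose that $J\ge J_0$ at the maximum, where $J_0=J_0(t,\mu)$ is large. Then $|D\chi|\le2J$ and $|D(u-\bar u)|\ge J/2$. Also $|\mathcal L\bar u|+\mu|\mathcal L\psi|\le C_{t,\mu}H/J\le H$. Hence $\mathcal L\chi\ge\lambda tJ^2/4-CH$.

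At the maximum, $|DP|=P|D\chi|\le2PJ$. Since $CPH\le\frac\lambda2|Dq|^2+CPJ^2$, it follows that

$$0\ge P\,\mathcal L(\log P+\chi)\ge\tfrac\lambda2|Dq|^2+(\lambda t/4-C)PJ^2-CJ^3. \tag{12}$$

It remains to absorb $J^3$. The identity $v^2Dd=DP-D|q|^2-2dv\,Dv$ and (10) give

$$v^2|Dd|\le CPJ+C\sqrt P\,|Dq|.$$

The same bound then holds for $J^2$. Multiplying it by $J$ gives $CJ^3\le\frac\lambda2|Dq|^2+C'PJ^2$. So (12) is impossible once $t$ is fixed large enough.

Thus $J\le J_0$ at the maximum, and $P$ is bounded on $\bar\Omega$. ∎

## 4. The main estimate

We treat four cases together. Write $\varphi=\partial_\ell u$ and $N=1+\sup|Du|$.

| Case | Hypotheses | $k$ | $\Lambda$ |
|---|---|---|---|
| A | Theorem 1 | $0$ | $1+\Vert\varphi\Vert_{C^\alpha}$ |
| B | Theorem 2 with (F3), and a given bound for $q$ | $1$ | $N^{1+\alpha}$ |
| C | Theorem 2 with (F4) | $1$ | $N^{1+\alpha}$ |
| D | Theorem 4, with $u\in C^{k,\alpha}(\bar\Omega)$, and $u\in W^{2,s}_{\rm loc}$ if $k=1$ | $k$ | $\Vert u\Vert_{C^k}+\Vert f\Vert_{\mathcal F}+\Vert\varphi\Vert_{C^{k,\alpha}}$ |

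In cases A–C we take $\alpha<\beta_0$. Here $\beta_0$ comes from Lemma 2 with the constants found in Step 2 below, which do not depend on $\alpha$. In cases B and C we also take $\alpha\le\theta$. In every case $\|u\|_{C^k}+\|\varphi\|_{C^{k,\alpha}}\le C\Lambda$.

**Proposition.** In each case, $[D^ku]_\alpha\le C\Lambda$.

*Proof.* Suppose there is a sequence $u_j$, with common structure constants, such that $[D^ku_j]_\alpha/\Lambda_j\to\infty$. We pass to subsequences freely and often omit the index $j$. Constants are independent of $j$.

### Step 1. Weighted blow-ups

Define $\mu_j\to\infty$ by $[D^ku_j]_\alpha=\Lambda_je^{\mu_j(1+\max\psi)}$. Put $m(x)=Me^{-\mu\psi(x)}$, where $M=M_j$ is the least number such that

$$|D^ku(x)-D^ku(y)|\le m(x)|x-y|^\alpha\qquad\text{for all }x,y\in\bar\Omega. \tag{13}$$

Since $M\ge[D^ku]_\alpha$, we have $m\ge e^\mu\Lambda$ everywhere.

Call a sequence $(x_j,r_j,A_j)$ *admissible* if

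$$A_j\asymp m(x_j)r_j^\alpha\qquad\text{and}\qquad A_j\le C\|u_j\|_{C^k}.$$

For such a sequence $r^\alpha\le Ce^{-\mu}$. Hence $\mu r\to0$, and

$$\rho_j(\xi):=m(x_j+r\xi)/m(x_j)\to1\quad\text{in }C^2_{\rm loc}.$$

In cases B and C we also have $(Nr)^\alpha\le Ce^{-\mu}$, so

$$Nr\to0,\qquad N^2r/A\le Ce^{-\mu}(Nr)^{1-\alpha}\to0. \tag{14}$$

Let $\Pi_j$ be the Taylor polynomial of $u_j$ of degree $k$ at $x_j$, and put

$$U_j(\xi)=\frac{(u_j-\Pi_j)(x_j+r\xi)}{Ar^k}\qquad\text{on }\Omega_j=(\Omega-x_j)/r.$$

We may assume that $x_j\to x_\infty$, and that $\Omega_j$ tends to $\Omega_\infty$, which is $\mathbb R^n$ or a half-space. By (13), $U_j\to U$ in $C^k_{\rm loc}$ up to the boundary. The limit has $[D^kU]_\alpha<\infty$, and its derivatives of order at most $k$ vanish at $0$.

### Step 2. The rescaled equations

*Case A.* The function $U_j$ satisfies (3) with $\kappa_1=KA$ and $\delta_j=Kr^2/A\to0$. Also $A\operatorname{osc}U_j\le2K$. Thus $U_j\in\mathcal S(CA,\delta_j)$ with $K_0=K_0(\lambda,K)$. Since $A$ is bounded, $U\in\mathcal S(\kappa,0)$ for some $\kappa$.

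*Case B.* By (F1), (F2) and (14),

$$\mathcal M^-(D^2U)\le0\le\mathcal M^+(D^2U). \tag{15}$$

Put $Q_j(\xi)=(q(x_j+r\xi)-q(x_j))/A$. Then $Q_j\to Q=(T_i(x_\infty)\cdot DU)_i$.

Since $q$ is bounded, (9) and (10) give $|b|\le C(|Dq|+N)$ and $|\mathcal Lq|\le C(|Dq|+N^2)$. So $V=|Q_j-W_*|^2$ satisfies

$$\mathcal M^+(D^2V)\ge2\lambda|DQ_j|^2-CA|DQ_j||DV|-CNr\sqrt V\,|DQ_j|-C\frac{N^2r^2}{A}\sqrt V.$$

By Young's inequality and (14), $Q_j\in\mathcal S(CA,\delta_j)$ with $\delta_j\to0$. The constant $K_0$ is determined by the data and the bound for $q$. If $A_j\to\infty$, then $Q=0$. Otherwise $Q\in\mathcal S(\kappa,0)$ for some $\kappa$.

*Case C.* The function $U_j$ solves $G_j(\xi,D^2U_j)=0$, where

$$G_j(\xi,X)=\frac rA\,F\Big(y,u(y),Du(y),\frac ArX\Big),\qquad y=x_j+r\xi.$$

By (F1), (F2), (F4) and (14), $G_j$ converges locally uniformly to a uniformly elliptic operator $G(X)$, independent of $\xi$, with $G(0)=0$. Hence $G(D^2U)=0$, and (15) holds.

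Let $e$ be a vector with $\Omega_\infty+e=\Omega_\infty$. By [CC, Thm. 5.3], the difference $\Delta_eU=U(\cdot+e)-U$ satisfies the homogeneous Pucci inequalities, with constants depending only on $n$ and $\lambda$. After decreasing $\lambda$, we thus have $\Delta_eU\in\mathcal S(0,0)$. Also $[\Delta_eU]_\alpha<\infty$.

*Case D.* Here $U$ solves a constant-coefficient equation $a_\infty^{il}D_{il}U=0$.

For $k=1$, the rescaled right-hand sides have $L^s$ norm at most $C\Lambda/m(x_j)\to0$. The rescaled VMO coefficients are bounded and converge in $L^1_{\rm loc}$ to a constant matrix. The interior $W^{2,s}$ estimate [CFL] lets us pass to the limit.

For $k\ge2$, differentiating the equation gives $[a^{il}D_{il}D^{k-2}u]_\alpha\le C\Lambda$. Hence

$$a^{il}(x_j+r\xi)\,D_{il}D^{k-2}U_j=O\big(\Lambda|\xi|^\alpha/m(x_j)\big)\to0.$$

Since $U$ vanishes to order $k$ at $0$, the claim follows.

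### Step 3. A Liouville property

*If $\Omega_\infty=\mathbb R^n$, or if $U|_{\partial\Omega_\infty}$ is a polynomial of degree at most $k$, then $U=0$.*

In case A this is Lemma 2(i).

In case B the lemma gives $Q=0$. In case C it shows that every $\Delta_eU$ as above is constant, and so $\partial_eU=0$. In both cases $U$ depends on at most one linear variable. By (15) it is affine, hence zero.

In case D, a linear change of variables makes $U$ harmonic. In a half-space, subtract a harmonic polynomial of degree at most $k$ with the same trace, and reflect oddly. The classical Liouville theorem shows that $U$ is a polynomial of degree at most $k$, hence zero.

### Step 4. An extremal pair on the boundary

Choose $\bar x_j,\bar y_j$ such that, with $h=|\bar x_j-\bar y_j|$,

$$\bar A:=|D^ku(\bar x_j)-D^ku(\bar y_j)|\ge\tfrac12m(\bar x_j)h^\alpha.$$

The sequence $(\bar x_j,h,\bar A)$ is admissible, and its limit $\bar U$ is nonzero. By Step 3, $\bar U$ is defined on a half-space, and its trace is not a polynomial of degree at most $k$.

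We shall construct $w=w_j\in C^1(\bar\Omega)$ and choose $\beta\in[\alpha,1)$ such that

$$|w|\le C\|u\|_{C^k},\qquad |w(x)-w(y)|\le Cm(x)|x-y|^\alpha\quad\text{on }\bar\Omega, \tag{16}$$

$$|\partial_\ell w(x)-\partial_\ell w(y)|\le Cm(x)|x-y|^\alpha\quad\text{on }\partial\Omega, \tag{17}$$

$$\max_{x\ne y\in\partial\Omega}\frac{|w(x)-w(y)|}{m(x)|x-y|^\beta}\ge ch^{\alpha-\beta}. \tag{18}$$

The maximum is attained because $w\in C^1$ and $\beta<1$.

*Cases A and B.* Take $\beta=\alpha$, with $w=u$ in case A and $w=q$ in case B. Then (16) and (17) follow from (13), (11) and $m\ge\Lambda$. The rescaled $w$ has a limit with nonconstant trace, which gives (18).

*Cases C and D.* Fix $\beta\in(\alpha,1)$, with $\beta=\beta_0$ in case C. There is a tangential vector $e$ such that $\Delta_e^k\bar U$ has nonconstant trace. Otherwise all tangential derivatives of order $k$ would be constant on the boundary.

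Choose a smooth field $T$ tangent to $\partial\Omega$ with $T(\bar x_\infty)=e$, and let $\Phi_t$ be its flow. Writing $\Delta_h$ for the forward difference in $t$, put

$$w=h^{-k}\Delta_h^k(u\circ\Phi_t)\big|_{t=0}=\int_{[0,1]^k}(T^ku)\circ\Phi_{h(s_1+\dots+s_k)}\,ds. \tag{19}$$

Since $\mu h\to0$, we have $m(\Phi_tx)\asymp m(x)$ for $0\le t\le kh$. So (16) follows from (13). By (19), the functions $(w(\bar x_j+h\xi)-w(\bar x_j))/\bar A$ converge to $\Delta_e^k\bar U$ plus a constant. This gives (18).

To prove (17), write $D\Phi_t(x)\ell(x)=\ell(\Phi_tx)+tY(t,x)$ for $x\in\partial\Omega$, with $Y$ smooth. Then

$$\partial_\ell(u\circ\Phi_t)=\varphi\circ\Phi_t+tg,\qquad g(t,x)=Du(\Phi_tx)\cdot Y(t,x).$$

Consequently

$$\partial_\ell w=h^{-k}\Delta_h^k(\varphi\circ\Phi_t)\big|_{t=0}+kh^{1-k}\Delta_h^{k-1}g\big|_{t=h}.$$

The first term is an average of $(T^k\varphi)\circ\Phi_t$. The second is an average of $k\,\partial_t^{k-1}g$, which contains derivatives of $u$ of order at most $k$. So (17) follows from (13) and $m\ge\Lambda$.

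Finally, $w=h^{-1}(\tilde u\circ\Phi_h-\tilde u)$, where $\tilde u$ is an average of the functions $(T^{k-1}u)\circ\Phi_t$. By (13),

$$|Dw(x)|\le Cm(x)h^{\alpha-1},\qquad |Dw(x)-Dw(y)|\le Cm(x)h^{-1}|x-y|^\alpha. \tag{20}$$

*The pair.* In all four cases, let $(x_j,y_j)$ attain the maximum in (18). Put

$$r=|x_j-y_j|,\qquad A=|w(x_j)-w(y_j)|.$$

In cases C and D, (16), (18) and (20) give

$$ch^{\alpha-\beta}\le C\min\big(r^{\alpha-\beta},\,h^{\alpha-1}r^{1-\beta}\big),$$

so $r\asymp h$. In every case, (16) and (18) now show that $(x_j,r,A)$ is admissible.

### Step 5. The normal derivatives

Blow up along this new sequence, with limit $U$, and put

$$W_j(\xi)=\frac{w(x_j+r\xi)-w(x_j)}A,\qquad \zeta_j=\frac{y_j-x_j}r\to\zeta.$$

By (16), $W_j\to W$ locally uniformly, with $[W]_\alpha<\infty$. By maximality,

$$|W_j(\xi)-W_j(\eta)|\le\rho_j(\xi)|\xi-\eta|^\beta\qquad\text{on }\partial\Omega_j,$$

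with equality at $(0,\zeta_j)$. Define $\mathbf e_j,\pi_j,\pi_j'$ as in Lemma 2. We claim that (4) holds.

In cases A and B, $W_j$ equals $U_j$ or $Q_j$, so Lemma 2(ii) applies after a rotation.

In cases C and D, (20) and $r\asymp h$ give $W_j\to W$ in $C^1_{\rm loc}$ up to the boundary. It therefore suffices to show that $\lim(\pi_j+\pi_j')<0$. By (19), $W$ is a multiple of $\Delta_{e'}^kU$ plus a constant, where $e'=\lim(h/r)\,T(x_\infty)$ is tangential.

In case C we have $W\in\mathcal S(0,0)$. We apply Lemma 2(ii) to the constant sequence $W$ on the half-space.

In case D, changing sign if necessary, we have $W(0)-W(\zeta)=1$. The function $Z=W-W(\cdot+\zeta)$ is a bounded solution of the constant-coefficient equation. It is at most $1$ on the boundary, hence everywhere, and $Z(0)=1$. It is not constant, because $|W(0)-W(2\zeta)|\le2^\beta<2$. Hopf's lemma gives $\lim(\pi_j+\pi_j')=\partial_\nu Z(0)<0$.

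### Step 6. The contradiction

Write $x=x_j$ and $y=y_j$, and move both points by the flow $\Gamma_t$ of $\tau$. The function

$$\log|w(\Gamma_tx)-w(\Gamma_ty)|+\mu\psi(\Gamma_tx)-\beta\log|\Gamma_tx-\Gamma_ty|$$

has a maximum at $t=0$. The last term has bounded derivative, since $\tau$ is Lipschitz. Hence

$$A^{-1}\mathbf e_j\cdot\big(\tau w(x)-\tau w(y)\big)+\mu\,\tau\psi(x)=O(1).$$

Substitute $\tau w=\partial_\ell w-\gamma\partial_\nu w$. By (17) and $A\asymp m(x)r^\alpha$,

$$\mu\,\tau\psi(x)\le C+\frac{\gamma(x)\pi_j+\gamma(y)\pi_j'}r.$$

Now use (4), $\gamma\ge0$ and $|\gamma(x)-\gamma(y)|\le Cr$. With $c_0=-(a+a')>0$, we get

$$\mu\,\tau\psi(x)\le C-c_0\gamma(x)/r.$$

By Lemma 1, and since $\mu r\to0$, for large $j$

$$\mu\le\mu\,\partial_\ell\psi(x)\le C-\gamma(x)\Big(\frac{c_0}r-\mu\,\partial_\nu\psi(x)\Big)\le C.$$

This contradicts $\mu_j\to\infty$. ∎

## 5. Proofs of the theorems

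Write $\ell_\varepsilon=\ell+\varepsilon\nu$.

**Proof of Theorem 1.** This is case A of the Proposition, with $\alpha_0=\beta_0/2$. ∎

**Proof of Theorem 2.** Theorem 1 bounds $[u]_{\alpha_0}$. Under (F3), Lemma 3 then bounds $q$. So case B or C gives $[Du]_\alpha\le CN^{1+\alpha}$. For small $\rho$, interpolation gives

$$\sup|Du|\le C\rho^{\alpha_0-1}[u]_{\alpha_0}+C\rho^\alpha[Du]_\alpha.$$

Taking $\rho=\delta/N$ with $\delta$ small, we obtain $N\le C_\delta N^{1-\alpha_0}+N/2$. This bounds $N$, and hence $[Du]_\alpha$. ∎

**Proof of Theorem 4.** *Uniqueness.* Let $u$ solve the homogeneous problem for some $\ell_\varepsilon$. For large $C$ and any $\delta>0$, the function $w=u+\delta(\psi-C)$ satisfies $a^{ij}D_{ij}w-w\ge0$ and $\partial_{\ell_\varepsilon}w>0$. It has no boundary maximum, so the strong maximum principle [GT, Thm. 9.6] gives $w\le0$. Let $\delta\to0$ and repeat with $-u$.

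*Existence.* For $\varepsilon>0$ the problem is strictly oblique. In case 1 it has a solution $u_\varepsilon\in W^{2,s}(\Omega)\subset C^{1,\alpha}(\bar\Omega)$ by [DL]. In case 2 it has a solution in $C^{k,\alpha}(\bar\Omega)$ by Schauder theory [GT, §6.7]. Case D and interpolation give, uniformly in $\varepsilon$,

$$\|u_\varepsilon\|_{C^{k,\alpha}}\le C\big(\|u_\varepsilon\|_\infty+\|f\|_{\mathcal F}+\|\varphi\|_{C^{k,\alpha}}\big).$$

The term $\|u_\varepsilon\|_\infty$ can be dropped. Otherwise, normalized solutions would converge in $C^1(\bar\Omega)$, and weakly in $W^{2,n}_{\rm loc}$, to a nonzero solution of a homogeneous problem. Now let $\varepsilon\to0$.

*The $W^{2,p}$ bound.* Normalize the data to have norm $1$. Let $B$ be a ball whose radius $\rho$ is a quarter of the distance from its center to $\partial\Omega$. Apply the interior estimate [CFL] to $u$ minus its affine Taylor polynomial. This gives

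$$\|D^2u\|_{L^s(B)}\le C(1+\rho^{n/s-2}\rho^{1+\alpha})\le C.$$

So the mean of $|D^2u|^p$ over $B$ is at most $C\rho^{-np/s}$. A Whitney covering gives $\int_\Omega|D^2u|^p\le C\int_\Omega d^{-np/s}$, which is finite for $p<s/n$. ∎

**Proof of Theorem 3.** *A bound for $\sup|u|$.* Let $u\in C^1(\bar\Omega)$ solve the equation, with $|\partial_{\ell_\varepsilon}u|<R$. Then $u+R\psi$ attains its maximum at an interior point $x$. There

$$F(x,u(x),-RD\psi,-RD^2\psi)\ge0.$$

Conditions (F1) and (F5) bound $u(x)$, and hence $\sup u$, from above. The lower bound is symmetric. This argument applies uniformly to the operators $F_s$ and $F^t$ used below.

**(a)** Replacing $u$ by $-u$ if necessary, assume that $F$ is concave. We use the following classical result for strictly oblique fields [LT, Sa].

> Fix $\varepsilon>0$ and let $\vartheta>0$ be small enough. Let $G(x,X)$ be uniformly elliptic and concave in $X$, with $|G(x,X)-G(y,X)|\le K|x-y|^\vartheta(1+|X|)$. For $\varphi\in C^{1,\vartheta}$, the problem $G(x,D^2u)=u$, $\partial_{\ell_\varepsilon}u=\varphi$ has a unique solution in $C^{2,\vartheta}(\bar\Omega)$, with norm bounded in terms of the data and $\varepsilon$.

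For Hölder dependence on $x$, the bound follows by freezing $x$ in the pointwise estimates of [CC, Thm. 8.1] and [LZ]. This gives $[D^2u]_\vartheta\le C(1+\|u\|_{C^2})$, and one interpolates.

Take $\vartheta$ also below the exponent of Theorem 2. For $v\in C^{1,\vartheta}(\bar\Omega)$ and $s\in[0,1]$, let $u=\mathcal T(v,s)$ solve

$$sF(x,v,Dv,D^2u)+(1-s)\Delta u+sv=u,\qquad \partial_{\ell_\varepsilon}u=s\varphi.$$

The map $\mathcal T$ is compact, it is continuous by uniqueness, and $\mathcal T(\cdot,0)=0$. Its fixed points lie in $C^{2,\vartheta}(\bar\Omega)\cap C^\infty(\Omega)$. They solve the equation with operator

$$F_s=sF+(1-s)(\operatorname{tr}X-z).$$

These operators satisfy (F1)–(F3) and (F5) uniformly in $s$. So Theorem 2 bounds the fixed points in $C^{1,\alpha}(\bar\Omega)$, uniformly in $s$ and $\varepsilon$.

The Leray–Schauder theorem [GT, Thm. 11.6] gives a solution $u_\varepsilon$ at $s=1$. By the uniform bound and the interior estimate [CC, Thm. 8.1], a subsequence converges in $C^1(\bar\Omega)\cap C^2_{\rm loc}(\Omega)$ as $\varepsilon\to0$. The limit lies in $C^{1,\alpha}(\bar\Omega)$, solves (1), and is smooth in $\Omega$.

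For uniqueness, the scaled interior estimate gives $|D^2u|\le Cd^{\alpha-1}$ for every solution in the stated class. So the difference $w$ of two solutions satisfies

$$\mathcal Lw:=a^{ij}D_{ij}w+b^iD_iw=c(x)w,\qquad |b|\le Cd^{\alpha-1},\quad c\ge c_0>0.$$

The function $\tilde\psi=\psi+d^{1+\alpha/2}$ satisfies $\mathcal L\tilde\psi\ge-C$ and $\partial_\ell\tilde\psi\ge1$. Hence $w+\delta\tilde\psi$ has an interior maximum, at which $w\le C\delta/c_0$. Let $\delta\to0$, and then exchange the two solutions.

**(b)** If $u\in C^{k-1,\alpha}(\bar\Omega)$ with $k\ge2$, then $a^{ij}(x,u,Du)$ and $b(x,u,Du)+u$ lie in $C^{k-2,\alpha}(\bar\Omega)$. Theorem 4, including its uniqueness statement, gives $u\in C^{k,\alpha}(\bar\Omega)$. The claim follows by induction.

**(c)** We use a truncation in the spirit of Krylov [K]. For $t\ge1$, put

$$F^t=\max\big\{\operatorname{tr}X-z-t,\ \min\{F,\ \operatorname{tr}X-z+t\}\big\}.$$

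These operators satisfy (F1), (F2), (F4) and (F5) uniformly in $t$.

Let $v\in C^1(\bar\Omega)$. The Dirichlet problem

$$F^t(x,v,Dv,D^2w)=0\ \text{ in }\Omega,\qquad w=v\ \text{ on }\partial\Omega$$

has a continuous, uniformly elliptic operator, so it has a viscosity solution $w\in C(\bar\Omega)$ by [CKLS]. Any solution satisfies $|\Delta w-v|\le t$. It therefore lies in $W^{2,p}_{\rm loc}$ for all finite $p$ and solves the equation almost everywhere. By Aleksandrov's maximum principle it is unique.

Use case 1 of Theorem 4, with $1-n/s=\theta$, to define $u=\mathcal Tv$ by

$$\Delta u-u=\Delta w-v,\qquad \partial_\ell u=\varphi.$$

The range of $\mathcal T$ is bounded in $C^{1,\theta}(\bar\Omega)$. If $v_i\to v$ in $C^1$, then compactness, stability and uniqueness give $w_i\to w$ uniformly and $\Delta w_i\to\Delta w$ weakly-$*$. Hence $\mathcal Tv_i\to\mathcal Tv$ in $C^1$.

Schauder's theorem gives a fixed point $v$. At it, $v-w$ is harmonic with zero boundary values, so $v=w$. Thus $v\in C^{1,\theta}(\bar\Omega)$ solves (1) with $F^t$ in place of $F$.

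Theorem 2 bounds these solutions in $C^{1,\alpha}(\bar\Omega)$ independently of $t$. Since $F^t\to F$ locally uniformly as $t\to\infty$, a subsequence converges in $C^1(\bar\Omega)$ to a solution of (1). ∎
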